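\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\begin{document}
\title{Optimal balance of dipole and radiative forces in a single-beam trap at any red detuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A red-detuned Gaussian beam cannot hold an atom below a threshold detuning, where the radiative force overcomes the dipole force. We show that the threshold can be removed at little cost in stiffness. We maximize the stiffness in the weakest direction over all Maxwell beams of given power and small aperture, and obtain an explicit formula with an error uniform in the detuning. The optimum lies between $0.276$ and $1.171$ times the stiffness that a uniformly filled aperture would give with the radiative force switched off. This holds however strongly the radiative force dominates. Well below the Gaussian threshold we also determine the largest trap depth to within a factor of three. Finally, a superposition of two Laguerre--Gaussian modes is shown to hold the atom at its focus, independently of the power, on both sides of the threshold.
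\end{abstract}

\maketitle

\section{Introduction}

A focused laser beam acts on an atom or a small particle with a dipole force and a radiative force \cite{Gordon}. For red detuning the first attracts the atom to the focus, and the second pushes it downstream. The radiative force alone cannot form a stable equilibrium \cite{Earnshaw}. It is usually suppressed by a large detuning, as in the far-off resonant trap (FORT) \cite{Grimm}.

Mashimo, Abe, and Tojo studied the near-optical resonant trap (NORT), in which both forces matter \cite{Mashimo}. For a Gaussian beam they found an equilibrium that is independent of the power and exists only above a threshold detuning. They also suggested using higher spatial modes. Stallinga had described the competition of the two forces at low aperture by universal curves in one parameter \cite{Stallinga}. Wavefront shaping can stiffen a trap \cite{Butaite}, in particular by acting on the radiative force \cite{Kleine}. Forces and stiffnesses are quadratic forms in the incident field, which leads to eigenvalue bounds \cite{Liu,Ayllon}. The closest work is that of Zlabek {\it et al.} \cite{Zlabek}. They express the best three-dimensional stiffness for a dipole as a quadratic program in the local field derivatives, and solve it numerically for given particles and apertures. To our knowledge, the dependence of the optimum on the aperture and the detuning has not been determined.

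In this work, we solve that problem analytically for small apertures and all red detunings at once. The result, Eq.~(\ref{main}), shows that the radiative force lowers the optimal stiffness by at most a factor of $4.24$, even arbitrarily close to resonance. We also bound the trap depth from both sides, Eq.~(\ref{maindepth}), and give a simple two-mode beam that traps below the threshold of Ref.~\cite{Mashimo}.

\section{Theory}
\subsection{Dipole and radiative forces in an arbitrary beam}

We consider a particle at rest with isotropic linear polarizability $\alpha=\alpha'(1+i\beta)$, where $\alpha',\beta>0$. Gravity is neglected. For a weakly saturated two-level atom with detuning $\delta<0$ and natural width $\Gamma$, both in angular units, $\beta=\Gamma/(2|\delta|)$. In a field ${\rm Re}(\bm E e^{-i\omega t})$ the mean force is \cite{Chaumet}
\begin{equation}
F_j=\tfrac12{\rm Re}\,(\alpha^*\bm E^*\!\cdot\partial_j\bm E).
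\label{force}
\end{equation}
On the axis of a paraxial Gaussian beam with wave number $k$ and Rayleigh length $z_0$, $F_z$ is proportional to $\beta k-z/(z^2+z_0^2)$. In our units the threshold condition of Ref.~\cite{Mashimo} is therefore
\begin{equation}
|\delta|>\delta_{\rm G}=kz_0\Gamma .
\end{equation}

A general beam consists of plane waves whose directions $\bm n$ lie in a cone of half-angle $\theta_m<\pi/2$. Put $\Delta=1-\cos\theta_m$ and $n_z=1-\Delta t$. Let $\varphi$ be the azimuth of $\bm n$, and let $\langle\cdot\rangle$ be the uniform average over $t\in[0,1]$ and $\varphi$. Every beam of power $P$ can be written as
\begin{equation}
\bm E=E_*\langle\bm a\,e^{ik\bm n\cdot\bm r}\rangle,\quad
\bm n\cdot\bm a=0,\quad\langle|\bm a|^2\rangle=1,
\end{equation}
where $P=\epsilon_0c\lambda^2E_*^2/(4\pi\Delta)$. We also allow incoherent sums, such as unpolarized light. The amplitudes of the components are then stacked into one longer vector, and the arguments below are unchanged.

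A translation changes only the phase of $\bm a$, so we place the equilibrium at the origin. Let $K_{ij}=-\partial_jF_i$ there. We call the beam a trap if $\bm F(0)=0$ and its stiffness
\begin{equation}
\kappa=\min_{|\bm v|=1}\bm v\cdot K\bm v
\end{equation}
is positive. Clearly $\kappa\le K_{zz}$ and $\kappa\le{\rm Tr}K/3$. All beams constructed below have diagonal $K$. They are thus linearly stable, with lowest angular frequency $\sqrt{\kappa/m}$ for mass $m$. We define
\begin{equation}
U_*=\frac{\alpha'E_*^2}{4},\qquad
\kappa_0=\frac{U_*k^2\Delta^2}{6}=\frac{\alpha'k^4\Delta^3P}{24\pi\epsilon_0c},
\end{equation}
together with $\gamma=\beta/\Delta$ and $\vartheta=\arctan\beta$. For small $\Delta$, $\kappa_0$ is the stiffness of a uniformly filled aperture without the radiative force. A Gaussian beam filling the aperture reaches its threshold at $\gamma$ of order one. All $O(\cdot)$ terms below have absolute constants, independent of $\beta$ and of the beam, for sufficiently small $\Delta$.

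Introduce the moments $\bm M_j=\langle t^j\bm a\rangle$. At the origin,
\begin{align*}
\bm E&=E_*\bm M_0,\qquad
\partial_z\bm E=ikE_*(\bm M_0-\Delta\bm M_1),\\
\partial_z^2\bm E&=-k^2E_*(\bm M_0-2\Delta\bm M_1+\Delta^2\bm M_2).
\end{align*}
We abbreviate
\begin{align*}
A&=|\bm M_0|^2,& X+iY&=\bm M_0^*\cdot\bm M_1,\\
B&=|\bm M_1|^2,& D&=\bm M_0^*\cdot\bm M_2,\\
G&=-2\gamma Y-B,& H&=2X/\Delta-B,
\end{align*}
and $T=(|\partial_x\bm E|^2+|\partial_y\bm E|^2)/(k\Delta E_*)^2$. Equation~(\ref{force}) and the Helmholtz equation give
\begin{equation}
{\rm Tr}K=\tfrac12\alpha'\Big(k^2|\bm E|^2-\sum_j|\partial_j\bm E|^2\Big).
\label{trace}
\end{equation}
Substitution yields three exact relations:
\begin{align}
F_z(0)=0\ &\Longleftrightarrow\ \gamma A=\beta X-Y,\label{equil}\\
\sigma_z\equiv K_{zz}/\kappa_0&=12\{G+{\rm Re}[(1-i\beta)D]\},\label{sz}\\
\sigma_t\equiv{\rm Tr}K/\kappa_0&=12(H-T).\label{st}
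\end{align}

The term $T$ matters even at small aperture, because of the longitudinal field. Let $Q$ be the $2\times2$ matrix with rows $(\cos2\varphi,\sin2\varphi)$ and $(\sin2\varphi,-\cos2\varphi)$. From $a_z=-\bm n_\perp\cdot\bm a_\perp/n_z$ we obtain
\begin{equation}
\nabla_\perp E_z=-ik\Delta E_*\langle t\,h\,(1+Q)\bm a_\perp\rangle,
\label{long}
\end{equation}
where $h=(1-\Delta t/2)/(1-\Delta t)=1+O(\Delta)$.

The power enters through the Legendre coefficients
\begin{align*}
\bm b_0&=\bm M_0,\qquad \bm b_1=\sqrt{12}\,(\bm M_1-\bm M_0/2),\\
\bm b_2&=\sqrt{180}\,(\bm M_2-\bm M_1+\bm M_0/6),
\end{align*}
and through $\bm\eta=\langle tQ\bm a_\perp\rangle$. The columns of $\sqrt3\,tQ$ are orthonormal, and are orthogonal to every function of $t$ alone. Bessel's inequality therefore gives
\begin{equation}
|\bm b_0|^2+|\bm b_1|^2+|\bm b_2|^2+3|\bm\eta|^2\le1 .
\label{bessel}
\end{equation}
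In these variables Eq.~(\ref{sz}) reads
\begin{align}
\sigma_z={}&-24\gamma Y+A-|\bm b_1|^2\nonumber\\
&+\sqrt{4/5}\,{\rm Re}(\bm b_0^*\cdot\bm b_2)+12\beta\,{\rm Im}D .
\label{szb}
\end{align}

\subsection{Upper bound on the stiffness}

A trap has $A>0$, since otherwise $\sigma_t\le0$. Equation~(\ref{equil}) and the inequality $X^2+Y^2\le AB$ imply
\begin{equation}
\gamma\sqrt A\le\sqrt{1+\beta^2}\,\sqrt B ,
\label{small}
\end{equation}
so $B>0$ as well. Inserting $X=\Delta(H+B)/2$ and $Y=-(G+B)/(2\gamma)$ gives the identity
\begin{align}
&4\gamma[\gamma(X^2+Y^2)-B(\beta X-Y)]\nonumber\\
&\qquad=G^2-B^2+\beta^2(H^2-B^2).
\label{ident}
\end{align}
At equilibrium the left side equals $4\gamma^2(X^2+Y^2-AB)\le0$. Hence
\begin{equation}
G^2\cos^2\vartheta+H^2\sin^2\vartheta\le B^2 .
\label{ellipse}
\end{equation}
This exact inequality expresses the trade-off between axial and total confinement. We now put $\sigma=\kappa/\kappa_0$ and treat two ranges of $\beta$.

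{\it Range $\beta\le\sqrt\Delta$.} Equation~(\ref{small}) gives $\gamma|X|=O(1)$. By Eq.~(\ref{equil}), $-\gamma Y=\gamma^2A+O(\beta)$. Since $\sqrt{12}\,Y={\rm Im}(\bm b_0^*\cdot\bm b_1)$, we also have
\[
|\bm b_1|^2\ge12Y^2/A\ge12\gamma^2A-O(\beta).
\]
With $x^2=(1+12\gamma^2)A$, Eqs.~(\ref{szb}) and (\ref{bessel}) give
\begin{equation}
\sigma\le x^2+\frac{\sqrt{4/5}\;x|\bm b_2|}{\sqrt{1+12\gamma^2}}+O(\beta)
\label{form}
\end{equation}
and $x^2+|\bm b_2|^2\le1+O(\beta)$. The largest eigenvalue of the quadratic form in Eq.~(\ref{form}) is
\begin{equation}
f_1(\gamma)=\frac12\left[1+\sqrt{1+\frac{4}{5(1+12\gamma^2)}}\,\right].
\label{f1}
\end{equation}
Thus $\sigma\le f_1(\gamma)+O(\sqrt\Delta)$.

{\it Range $\beta\ge\sqrt\Delta$.} For $0\le\tau\le1$ let $\nu=(1-\tau)^2$, and let $s$ be the nonnegative root of
\begin{equation}
s^2\cos^2\vartheta+(3s+\nu)^2\sin^2\vartheta=1 .
\label{root}
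\end{equation}
We define $f_2=\max_\tau s/(1+\tau^2/4)$, that is,
\begin{equation}
f_2(\beta)=\max_{0\le\tau\le1}
\frac{\sqrt{(1+\beta^2)(1+9\beta^2)-\beta^2\nu^2}-3\beta^2\nu}{(1+9\beta^2)(1+\tau^2/4)} .
\label{f2}
\end{equation}
The root lies in $[(1-\nu)/3,1]$. On this interval $3s+\nu\ge1\ge s$, so $s$ decreases with $\beta$. Consequently $f_2$ decreases from $f_2(0)=1$ to
\[
f_2(\infty)=\max_\tau\frac{2\tau-\tau^2}{3(1+\tau^2/4)}=\frac{2\sqrt2-2}{3}>\frac14 .
\]

In this range Eq.~(\ref{small}) gives $|\bm M_0|=O(\sqrt\Delta)$, and so $|D|=O(\sqrt\Delta)$. Put $\Lambda=12B$ and $\tau=\min(1,|\bm\eta|/|\bm M_1|)$. Equation~(\ref{bessel}) implies
\begin{equation}
\Lambda(1+\tau^2/4)\le1+O(\sqrt\Delta).
\label{budget}
\end{equation}
Because $|a_z|\le|\bm a|\sin\theta_m$, Eq.~(\ref{long}) gives $\sqrt T\ge|\bm M_1|-|\bm\eta|-O(\sqrt\Delta)$. Hence $T\ge B\nu-O(\sqrt\Delta)$. Using $\sigma\le\sigma_z$, $3\sigma\le\sigma_t$, and $(1-i\beta)\cos\vartheta=e^{-i\vartheta}$, we obtain
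\begin{align*}
12G\cos\vartheta&\ge\sigma\cos\vartheta-O(\sqrt\Delta),\\
12H&\ge3\sigma+\Lambda\nu-O(\sqrt\Delta).
\end{align*}
Equation~(\ref{ellipse}) then gives $J(\sigma)\le\Lambda^2+O(\sqrt\Delta)$, where
\[
J(x)=x^2\cos^2\vartheta+(3x+\Lambda\nu)^2\sin^2\vartheta .
\]
Now $J(\Lambda s)=\Lambda^2$, and $J'(x)\ge2x$ for $x\ge0$. It follows that $\sigma\le\max(\Lambda s,1/4)+O(\sqrt\Delta)$. By Eq.~(\ref{budget}), $\sigma\le f_2(\beta)+O(\sqrt\Delta)$.

\subsection{Upper bound on the depth}

The force is not conservative, so we measure the depth by the work along straight escape paths:
\begin{equation}
U_{\rm dep}=\inf_{|\bm v|=1}\ \sup_{l>0}\left[-\int_0^l\bm v\cdot\bm F(l'\bm v)\,dl'\right].
\end{equation}
For an upper bound it suffices to take $\bm v=\hat{\bm z}$. On this line write $\bm E=E_*\bm u(z)e^{i\bar kz}$, with $\bar k=k(1-\Delta/2)$ and $\bm u=\langle\bm a\,e^{-ik\Delta(t-1/2)z}\rangle$. The Cauchy--Schwarz inequality and Plancherel's theorem give
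\[
|\bm u'|\le L=\frac{k\Delta}{\sqrt{12}},\qquad
\int_{-\infty}^\infty|\bm u'|^2dz\le\frac{\pi k\Delta}{2}.
\]
With $f=|\bm u|$, so that $|f'|\le L$ almost everywhere, the force is
\[
F_z=2U_*[ff'+\beta\,{\rm Im}(\bm u^*\cdot\bm u')+\beta\bar kf^2].
\]
For $0<\chi<1$ we use $f|\bm u'|\le\chi\bar kf^2+|\bm u'|^2/(4\chi\bar k)$. Writing $\beta'=(1-\chi)\beta\bar k$, we find
\[
-\frac{F_z}{2U_*}\le-ff'-\beta'f^2+\frac{\beta|\bm u'|^2}{4\chi\bar k}.
\]

Define $W(f)=\int_0^f\max(0,x-\beta'x^2/L)\,dx$, which lies between $0$ and $L^2/(6\beta'^2)$. Then
\[
-ff'-\beta'f^2\le-\frac{d}{dz}W(f).
\]
For $f'\ge0$ this follows from $W'(f)\le f$. For $f'<0$ the left side is at most $|f'|(f-\beta'f^2/L)\le|f'|W'(f)$. Integration gives, for every beam and every aperture,
\begin{equation}
U_{\rm dep}\le\frac{U_*}{36\gamma^2}
\left[\frac{(k/\bar k)^2}{(1-\chi)^2}+\frac{9\pi k\beta^3}{\bar k\chi\Delta}\right].
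\label{depthup}
\end{equation}
With $\chi=(\beta^3/\Delta)^{1/2}$, the bracket tends to one as $\Delta\to0$ and $\beta^3/\Delta\to0$.

\section{Beam setup}
\subsection{Polynomial pupil functions}

We take
\begin{equation}
\bm a_\perp=[p(t)+q\,tQ]\,\hat{\bm e},
\label{pupil}
\end{equation}
with $a_z$ fixed by transversality. Here $p$ is a complex polynomial of degree at most two, and $q$ is a constant. The beams with $\hat{\bm e}=\hat{\bm x}$ and $\hat{\bm e}=\hat{\bm y}$ are added incoherently with equal power.

Each component has two mirror planes, so $\bm F_\perp(0)=0$ and $K$ is diagonal. A quarter turn exchanges the components, so $K_{xx}=K_{yy}$. Therefore
\begin{equation}
\sigma=\min[\sigma_z,(\sigma_t-\sigma_z)/2].
\label{sigma}
\end{equation}
The moments reduce to the scalars $M_j=\int_0^1t^jp\,dt$, and $M_0,M_1,M_2$ can be prescribed freely. Since $\bm a_\perp$ is even under $\varphi\to\varphi+\pi$, only $E_z$ contributes to $T$, and
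\begin{equation}
T=\Big|\int_0^1t\,h\,(p+qt)\,dt\Big|^2 .
\label{Tp}
\end{equation}
To normalize the beam, all quadratic quantities are divided by
\[
N=(|b_0|^2+|b_1|^2+|b_2|^2+|q|^2/3)[1+O(\Delta)].
\]

This family already contains a trap for every $\Delta<1$. Choose $M_0=1$, $M_1=1/\Delta$, $M_2=4/(3\Delta^2)$, and $q$ such that $T=0$. Equation~(\ref{equil}) holds and $\sigma_t=3\sigma_z=12/(N\Delta^2)>0$ for every $\beta$. This is the usual way to make a superoscillation, by prescribing derivatives of a band-limited field \cite{Berry,Ferreira}. It is wasteful: $N$ is of order $\Delta^{-4}$, so $\sigma$ is only of order $\Delta^2$.

\subsection{Beams of maximal stiffness}

{\it Range $\beta\le\sqrt\Delta$.} Let $(x,b_2)$ be the positive unit eigenvector belonging to $f_1$ in Eq.~(\ref{form}). It satisfies $x^2\ge1/2$. Take $q=0$, $b_0=x/\sqrt{1+12\gamma^2}$, and
\begin{equation}
M_1=[\xi+i(\beta\xi-\gamma)]M_0,
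\label{M1}
\end{equation}
with $\xi=1/2+24\beta\gamma$. Equation~(\ref{M1}) satisfies the equilibrium condition (\ref{equil}) exactly for any real $\xi$.

Since $\gamma^2A\le1/12$, we have $|b_1|^2=12\gamma^2A+O(\beta)$ and $-\gamma Y=\gamma^2A+O(\beta)$. Hence $N=1+O(\sqrt\Delta)$, and Eq.~(\ref{szb}) gives $\sigma_z=f_1+O(\sqrt\Delta)$. For $\Delta\le1/4$,
\[
2X/\Delta=A/\Delta+48\gamma^2A\ge4x^2\ge2 .
\]
Both $B$ and $T$ are at most $1/3+O(\sqrt\Delta)$. Thus $\sigma_t\ge16-O(\sqrt\Delta)>3\sigma_z$, and Eq.~(\ref{sigma}) gives $\sigma=f_1+O(\sqrt\Delta)$.

{\it Range $\beta\ge\sqrt\Delta$.} Let $\tau$ attain the maximum in Eq.~(\ref{f2}), with the corresponding $s$ and $\nu$. Choose $M_1>0$ with $12M_1^2=1/(1+\tau^2/4)$, and set $q=-3\tau M_1$ and $b_2=0$. We prescribe
\[
G=sB,\qquad H=(3s+\nu)B .
\]
These values fix $X$ and $Y$, and we take $M_0=(X-iY)/M_1$. Then $X^2+Y^2=AB$. By Eq.~(\ref{root}) the right side of Eq.~(\ref{ident}) vanishes, so Eq.~(\ref{equil}) holds exactly.

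Here $A=O(\Delta^2+\gamma^{-2})=O(\Delta)$. This gives
\[
N=12B(1+\tau^2/4)+O(\sqrt\Delta)=1+O(\sqrt\Delta).
\]
Equation~(\ref{Tp}) gives $T=B\nu+O(\Delta)$. Since $b_2=0$, we have $D=X+iY-A/6$, and
\[
{\rm Re}[(1-i\beta)D]=\Delta(H-G)/2-A/6=O(\Delta),
\]
even for arbitrarily large $\beta$. Therefore $\sigma_z=f_2+O(\sqrt\Delta)$ and $\sigma_t=3f_2+O(\sqrt\Delta)$, so that $\sigma=f_2+O(\sqrt\Delta)$.

\subsection{A deep trap}

Now let $\beta\to0$ and $\gamma\to\infty$. Fix $0<r<1$. Take $q=b_2=0$, $b_0=[12\gamma^2(1+r^2)]^{-1/2}$, and $\xi=r\gamma$ in Eq.~(\ref{M1}). The origin is an exact equilibrium, and $N\to1$.

Let $\rho$ be the distance from the axis, and put $Z=\beta kz$ and $R=\beta k^2\rho^2/2$. The azimuthal average of $e^{ik\bm n\cdot\bm r-ikz}$ is
\[
e^{-itZ/\gamma}J_0\big(2\sqrt{t(1-\Delta t/2)R/\gamma}\,\big).
\]
Expanding in $1/\gamma$, we find for each polarization
\[
\bm E_\perp=E_*b_0e^{ikz}[1-(r-i)(R+iZ)+o(1)]\,\hat{\bm e}.
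\]
The longitudinal field is smaller by a factor $O(\sqrt\beta)$. These estimates, and their derivatives in the scaled Cartesian coordinates, are uniform on bounded sets. Equation~(\ref{force}) becomes
\[
\bm F\cdot d\bm r=\frac{U_*}{6\gamma^2}\left[\tfrac12dI+I\,dZ+o(1)\right],
\]
where $I=[Z-1/(1+r^2)]^2+(R-y)^2$ and $y=r/(1+r^2)$. In units of $U_*/(6\gamma^2)$, the limiting work done against the force from the origin is
\begin{equation}
\Phi(Z)+\Psi(R)+2\int\Psi\,dZ .
\label{work}
\end{equation}
Here $\Psi=yR-R^2/2$ and $\Phi=Z_1Z^2/2-Z^3/3$, with $Z_1=(1-r^2)/(1+r^2)$. Since $y$ and $Z_1$ are positive, the origin is a trap.

Choose $r^2=1/6$, so that $Z_1=5/7$ and $y^2=6/49$. Every ray leaves the cylinder $-1\le Z\le Z_1$, $R\le y$, in which $\Phi\ge0$ and $0\le\Psi\le y^2/2$. We evaluate Eq.~(\ref{work}) at the exit point.

(i) At the downstream end it is at least $\Phi(Z_1)=Z_1^3/6>0.060$.

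(ii) On the side with $Z\ge0$ it is at least $y^2/2=3/49>0.061$.

(iii) On the side with $Z<0$, the mean of $\Psi$ along the ray is $7y^2/30$. The work is then at least
\[
\frac{3}{49}+\frac{2Z}{35}+\frac{5Z^2}{14}>0.0589 .
\]

(iv) At the upstream end it is at least $\Phi(-1)-y^2>0.5$.

Since $6\times0.0589>0.35$, this beam has $U_{\rm dep}\ge0.35\,U_*/(36\gamma^2)$ for small enough $\beta$ and large enough $\gamma$.

\subsection{A two-mode NORT}

A simpler, fully coherent beam is available in the paraxial model of Ref.~\cite{Mashimo}. In that model the radiative force is $\alpha'\beta k|E|^2\hat{\bm z}/2$. Let $u_0$ and $u_1$ be the Laguerre--Gaussian modes ${\rm LG}_{00}$ and ${\rm LG}_{10}$, of equal power and waist $w_0$. With $\zeta=z/z_0$ and $\varrho=\rho^2/w_0^2$,
\[
u_0=\frac{e^{-\varrho/(1+i\zeta)}}{1+i\zeta},\quad
u_1=\left[\frac{1-i\zeta}{1+i\zeta}-\frac{2\varrho}{(1+i\zeta)^2}\right]u_0 .
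\]
We take
\begin{equation}
E=\frac{E_0}{\sqrt2}(e^{i\psi}u_0+e^{-i\psi}u_1)e^{ikz},
\label{twomode}
\end{equation}
where $\tan\psi=g=\beta kz_0=\delta_{\rm G}/(2|\delta|)$. The Gaussian trap exists only for $g<1/2$. The case $\psi=\pi/2$ is the bottle beam of Arlt and Padgett \cite{Arlt}. B\'eguin {\it et al.} used radial-mode superpositions to compress bright traps \cite{Beguin}. Here the phase is chosen to cancel the radiative force.

Let $U_{\rm G}=\alpha'E_0^2/4$ be the peak light shift of the Gaussian beam of the same power, and let $U_{\rm c}=2U_{\rm G}/(1+g^2)$. On the axis the light shift is $U_{\rm c}I$, with $I=(1-g\zeta)^2/(1+\zeta^2)^2$. The force $F_z=(U_{\rm c}/z_0)(dI/d\zeta+2gI)$ is
\begin{equation}
F_z=-\frac{2U_{\rm c}}{z_0}\,\zeta(1-g\zeta)\,
\frac{g^2(1+\zeta^2)+2(1-g\zeta)}{(1+\zeta^2)^3}.
\label{twoforce}
\end{equation}
It vanishes at the focus for every power and is restoring for all $\zeta<1/g$. In the focal plane the light shift is $U_{\rm c}e^{-2\varrho}[(1-\varrho)^2+g^2\varrho^2]$. The stiffnesses are therefore
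\begin{equation}
K_{zz}=\frac{4U_{\rm G}}{z_0^2}\,\frac{g^2+2}{g^2+1},\qquad
K_{xx}=K_{yy}=\frac{8U_{\rm c}}{w_0^2}.
\end{equation}
The downstream barrier is $U_{\rm c}(1-2g\int_0^{1/g}I\,d\zeta)\ge U_{\rm c}/3$. For $g\ge1$ the first radial minimum of the intensity is at $\varrho=2/(1+g^2)$. The radial barrier there is $U_{\rm c}[1-e^{-4/(1+g^2)}]$.

\section{Results and discussion}

Let $\kappa_{\max}$ be the supremum of $\kappa$ over all beams of given power and aperture. Section III A shows that $\kappa_{\max}>0$ for every aperture and every red detuning. At $\alpha'=0$, Eq.~(\ref{trace}) excludes a trap, in agreement with Ref.~\cite{Earnshaw}. The threshold detuning for a general single beam is thus zero.

The upper bounds of Sec.~II B match the beams of Sec.~III B in both ranges. For $\beta\ge\sqrt\Delta$ we have $f_1=1+O(\Delta)$. For $\beta\le\sqrt\Delta$, Eq.~(\ref{root}) at $\tau=0$ gives $s^2\ge1-15\beta^2$, so $f_2=1+O(\Delta)$. The two ranges therefore combine into the main result,
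\begin{equation}
\boxed{\ \kappa_{\max}=\kappa_0\left[f_1(\beta/\Delta)\,f_2(\beta)+O(\sqrt\Delta)\right]\ }
\label{main}
\end{equation}
uniformly for $0<\beta<\infty$, with $f_1$ and $f_2$ given by Eqs.~(\ref{f1}) and (\ref{f2}). The product decreases with $\beta$ through three plateaus:
\[
f_1f_2\to
\begin{cases}
\frac12+\frac{3}{2\sqrt5}=1.171,&\beta\ll\Delta,\\[2pt]
1,&\Delta\ll\beta\ll1,\\[2pt]
\frac23(\sqrt2-1)=0.276,&\beta\gg1 .
\end{cases}
\]
The first is the FORT limit. Crossing the Gaussian threshold costs only 15\% of the optimal stiffness at fixed $\alpha'P$. Continuing to resonance costs a factor of $4.24$ in total. The aperture dependence $\kappa_{\max}\propto\Delta^3\propto\theta_m^6$ is the same throughout.

For $\gamma\gg1$ the atom sits at low intensity, on a steep slope of the field amplitude. The radiative force depends on the intensity, while the stiffness depends on the square of the slope. The beam can thus reduce the first without losing the second.

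An axial zero of the field is not sufficient, because the atom must also be confined radially. Define the local wave number $k_{\rm loc}={\rm Im}(\bm E^*\cdot\partial_z\bm E)/|\bm E|^2$. At equilibrium, $|\bm E^*\cdot\partial_z\bm E|=|k_{\rm loc}||\bm E|^2/\cos\vartheta$. By Eq.~(\ref{trace}), a trap has $|\partial_z\bm E|<k|\bm E|$. Hence
\begin{equation}
|k_{\rm loc}|<k\cos\vartheta .
\end{equation}
A uniformly filled aperture has axial zeros, but $k_{\rm loc}=\bar k$ along its axis. It cannot trap there once $\cos\vartheta\le1-\Delta/2$, which occurs at $\beta\approx\sqrt\Delta$. For $\vartheta\ge\theta_m$, $k_{\rm loc}$ must lie below the axial wave number of every plane wave in the beam, so every trap is superoscillatory. Superoscillations have been used to shrink atom traps \cite{Rivy}, and are generally expensive in power \cite{Ferreira}. Equation~(\ref{main}) shows that the one needed here costs only a constant factor.

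The real price of a small detuning is depth. In the limit $\Delta\to0$ with $\Delta\ll\beta\ll\Delta^{1/3}$, Eq.~(\ref{depthup}) and Sec.~III C give
\begin{equation}
0.35\le\frac{36\gamma^2}{U_*}\,\sup U_{\rm dep}\le1+o(1).
\label{maindepth}
\end{equation}
For an atom at fixed power, the best depth is therefore of order $P\Delta^3|\delta|$. It falls linearly with the detuning and does not vanish at a threshold. For the downstream barrier alone the upper constant is sharp, since $\Phi(Z_1)\to1/6$ as $r\to0$. We have not determined the sharp constant for all directions together.

As an illustration, we estimate the two-mode trap for $^{87}$Rb in the two-level approximation. The displacements reported in Ref.~\cite{Mashimo} correspond to $z_0\approx3.15$ mm and $w_0\approx28$ $\mu$m. This gives $\delta_{\rm G}/2\pi\approx0.15$ THz, about where that experiment lost its equilibrium. Take $g=2$, so that $|\delta|/2\pi\approx38$ GHz is one quarter of the threshold. With $P=10$ mW and a saturation intensity of $2.5$ mW/cm$^2$, we obtain $U_{\rm c}/k_{\rm B}\approx0.75$ mK. The axial frequency is about $47$ Hz, the axial barrier is at least $0.25$ mK, and the radial barrier is about $0.41$ mK.

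These results concern the mean force. They establish linear stability and static barriers, and do not establish confinement for unlimited times. In the example, recoil heating of about $6$ mK/s would limit an uncooled atom to several tens of milliseconds. The range $\beta\gtrsim1$ is therefore mainly relevant to absorbing or resonant dipolar particles with damping, to which Eq.~(\ref{main}) also applies.

\section{Conclusion}

We have determined the largest stiffness of a red-detuned single-beam trap at small aperture, with the radiative force and the vector nature of the field included. The formula holds uniformly in the detuning and is attained, to the stated accuracy, by polynomial pupil functions. The threshold of the Gaussian NORT is absent for shaped beams, and the radiative force reduces the optimal stiffness only by a bounded factor. The depth does decrease, and we have found its optimal scaling well below the Gaussian threshold. Two Laguerre--Gaussian modes with the phase given in Eq.~(\ref{twomode}) offer a direct experimental test.

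\end{document}
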